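\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}

\title{Thin layer analysis of non-neutral electrolytes\\ in arbitrary smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study the charge-conserving Poisson--Boltzmann equation with non-zero net charge as the scaled Debye length $\e$ tends to zero. Its solutions blow up at the boundary, and their pointwise behavior was known for binary electrolytes in intervals and balls. We treat every bounded smooth domain, any number of ion species with valences of both signs, and all Robin conditions from Dirichlet to Neumann. There are three results. The first is an expansion of the potential and its gradient to all orders, uniform up to the boundary. The second determines the boundary concentration of each species. The layer absorbs counterions in decreasing order of valence, and the blow-up rate is a step function of the net charge, with intermediate rates at the jumps. The third gives, for binary electrolytes, four explicit terms of the boundary potential. The sharp blow-up rate is twice the lower bound previously known in general domains, no condition on the valences is needed, and the mean curvature first affects the boundary potential at order $\e^2$. A formula for the capacitance follows.
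\end{abstract}

{\footnotesize
\noindent\textbf{Mathematics Subject Classification.} 35B25 $\cdot$ 35C20 $\cdot$ 35J61 $\cdot$ 35R09.

\noindent\textbf{Keywords.} Charge-conserving Poisson--Boltzmann equation, Boundary blow-up, Boundary concentration, Mean curvature, Electrolyte mixtures.}

\section{Introduction}
When an electrolyte in a closed vessel carries a net charge, the excess ions gather in a thin electrical double layer (EDL) at the wall. At equilibrium the potential solves the charge-conserving Poisson--Boltzmann (CCPB) equation. This equation is non-local, because the amount of each species is prescribed and its bulk concentration is not. We ask (i)~what the potential is at each point of a vessel without symmetry, (ii)~which ions form the layer, and (iii)~how the shape of the wall affects the layer.

\subsection{Background and problem formulation}
Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Let $g\in C^\infty(\overline\Omega)$ be positive, and put $L=\nabla\cdot(g\nabla)$. The CCPB equation is
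\begin{equation}\label{eq}
-\e^2Lu_\e=\sum_{i=1}^n z_i\varrho_i\quad\text{in }\Omega,\qquad
\varrho_i=\frac{M_ie^{-z_iu_\e}}{\int_\Omega e^{-z_iu_\e}\dd x}.
\end{equation}
The amounts $M_i>0$ and the valences $z_i\neq0$ are fixed real numbers with
\[
z_1>\dots>z_n,\qquad z_1>0>z_n,\qquad Z:=\sum_{i}z_iM_i>0 .
\]
The case $Z<0$ follows by changing the signs of $u_\e$ and of the $z_i$. The model of Lee \cite{L19} is the \emph{binary case}
\begin{equation}\label{binary}
n=2,\quad z_1=q,\quad z_2=-p,\quad qM_1=B|\Omega|,\quad pM_2=A|\Omega|,\quad 0<A<B .
\end{equation}
As in \cite{L19}, there are two boundary value problems.
\begin{itemize}
\item[\textbf{(N).}] $\partial_\nu u_\e$ is constant on $\Gamma$. The divergence theorem fixes its value.
\item[\textbf{(R).}] $u_\e+\eta_\e\partial_\nu u_\e=0$ on $\Gamma$, where $\eta_\e\ge0$.
\end{itemize}
Since \eqref{eq} is unchanged when a constant is added to $u_\e$, both take the form
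\begin{equation}\label{bc}
\cB u_\e:=(1-\theta)u_\e+\theta\e^2\partial_\nu u_\e\quad\text{is constant on }\Gamma .
\end{equation}
Here $\theta=1$ for (N) and $\theta=\eta_\e/(\eta_\e+\e^2)$ for (R). We allow $\theta\in[0,1]$ to depend on $\e$ in any way. Throughout, $u_\e\in C^\infty(\overline\Omega)$ is a solution of \eqref{eq} and \eqref{bc}. For existence, see \cite{L14} and Remark~\ref{rk-ex}.

We now recall earlier work. Boundary blow-up for $Z\ne0$ was analyzed for symmetric binary electrolytes in \cite{LHLL1,LHLL2,LR}. The closest result is that of Lee \cite{L19}, for the case \eqref{binary}. In a general domain he proved
\begin{equation}\label{lee}
\max u_\e-\min u_\e\ge\frac1q\log\frac1\e+O(1)\qquad\text{provided }p\le q
\end{equation}
\cite[Theorem 2.2]{L19}. For radial solutions in a ball he obtained the concentration measures, the leading terms of the potential with error $o(1)$ at distances $o(\e)$ from the wall, and the capacitance \cite[Theorems 4.1, 5.1, 5.2, 6.1]{L19}. Lyu, Lee and Lin \cite{LLL} gave finer expansions for a single species in an interval.

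In general domains, Lyu and Lin \cite{LL} obtained two-term expansions containing the mean curvature for the CCPB equation with $Z=0$. Lee, Moon and Yang \cite{LMY} did so for a related non-local equation. In both works the solutions are bounded uniformly in $\e$, and the layer has the single scale $\e$. Debye layers of the local equation are studied in \cite{ADMP}. For $Z\neq0$ we know of no pointwise expansion in a general domain, and of no determination of the blow-up rate for mixtures.

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\sim b$ if $a/b\to1$. Constants may depend on $\Omega,g,z_i,M_i$ and on the order of an expansion or derivative. They never depend on $\e$, on $\theta$, or on the vector $c\in\cK$ introduced below. The parameter $\e$ is always sufficiently small.

\subsection{Some physical quantities}
Once its integrals are frozen, the right side of \eqref{eq} is a strictly decreasing function of $u_\e$ with a unique zero $u_*$, the \emph{bulk potential}. Define the potential drop and the \emph{bulk concentrations} by
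\[
v=u_*-u_\e,\qquad c_i=M_i\Big/\int_\Omega e^{z_iv}\dd x .
\]
Then $\varrho_i=c_ie^{z_iv}$, $\sum_iz_ic_i=0$, and
\begin{equation}\label{local}
\e^2Lv=f(v):=\sum_iz_ic_ie^{z_iv},\qquad \cB v\text{ is constant},\qquad
\cF(v):=\e^2\int_\Gamma g\,\partial_\nu v\dd S=Z .
\end{equation}
The net charge density is $\rho_\e=f(v)$, and $\sigma_\e=\e^2g\,\partial_\nu v$ is minus the surface charge density of the wall. Following \cite{L19}, the capacitance of a compact set $E\subset\overline\Omega$ is
\[
\mathscr C^+(u_\e;E)=\Big|\int_E\rho_\e\dd x\Big|\Big/\big(\max_Eu_\e-\min_Eu_\e\big).
\]

\noindent\textbf{Organization of the paper.} Section~\ref{s2} states the expansion and summarizes its consequences. Section~\ref{s3} proves the expansion. Sections~\ref{s4}, \ref{s5} and \ref{s6} treat concentration, the binary case and the capacitance.

\section{Overview of the main results and applications}\label{s2}
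\subsection{An expansion to all orders in arbitrary bounded domains}
Let $d$ be the Euclidean distance to $\Gamma$, and $D$ the distance to $\Gamma$ in the metric $g^{-1}|\mathrm dx|^2$. Fix $D_0>0$ so small that $D$ and the nearest point $y\in\Gamma$ for this metric are smooth coordinates on $\{D\le2D_0\}$. Fix a cutoff $\chi\in C_c^\infty([0,2D_0))$ equal to $1$ on $[0,D_0]$. Let $H$ be the mean curvature of $\Gamma$, equal to $1$ for the unit ball, and set
\[
\cH=(N-1)H\sqrt g+\partial_\nu\sqrt g\quad\text{on }\Gamma,\qquad G=\int_\Gamma\sqrt g\dd S .
\]

Let $\cK$ be the set of $c\in(0,\infty)^n$ such that
\[
\sum_iz_ic_i=0,\qquad \frac12\sum_{z_i<0}|z_i|M_i\le|\Omega|\sum_{z_i>0}z_ic_i\le2\sum_{z_i>0}z_iM_i .
\]
Individual components of $c\in\cK$ may be arbitrarily small. For $c\in\cK$, define $f$ as in \eqref{local}, and for $\xi>0$ let
\[
F(\xi)=\int_0^\xi f,\qquad Q=\sqrt{2F},\qquad \cI(\xi)=\int_0^\xi Q,\qquad T(\xi)=\int_\xi^\infty\frac1Q .
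\]
The inverse function $V=T^{-1}$ solves $V''=f(V)$ with $V(0+)=\infty$ and $V(\infty)=0$. Put
\[
P=-V'=Q(V),\qquad W(t)=P(t)\int_0^t\frac{\cI(V(t'))}{P(t')^2}\dd t' .
\]
By Lemma~\ref{lem-wall} there is a unique function $\xi_0>0$ on $\Gamma$ such that
\begin{equation}\label{wall}
(1-\theta)\xi_0+\theta\,\frac{\e Q(\xi_0)}{\sqrt g}\ \text{ is constant},\qquad \e\int_\Gamma\sqrt g\,Q(\xi_0)\dd S=Z .
\end{equation}
With $t_0=T(\xi_0)$, $s=D/\e$ and $t=s+t_0(y)$, our approximations are
\[
w_m[c]=\chi(D)\Big(V(t)+\sum_{j=1}^m\e^j\phi_j(y,s)\Big).
\]
The correctors $\phi_j$ depend on $\e,\theta,c$ and are uniformly bounded. They are given by the recursion \eqref{rec}, which requires only differentiations and quadratures.

\begin{theorem}\label{thm1}
The vector $c$ of bulk concentrations belongs to $\cK$. There is $\gamma>0$ such that the following hold for every integer $m\ge0$, uniformly in $\theta\in[0,1]$.
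\begin{itemize}
\item[(I)] On all of $\overline\Omega$,
\begin{equation}\label{main}
|v-w_m[c]|\lesssim\e^m(D+\e^2)e^{-\gamma D/\e},\qquad |\nabla(v-w_m[c])|\lesssim\e^m .
\end{equation}
\item[(II)] The first correction is given by the curvature:
\begin{align}
v&=V(t)+\e\cH(y)W(t)+O(\e^2e^{-\gamma D/(2\e)})&&\text{in }\{D\le D_0\},\label{two}\\
\frac{\sigma_\e^2}{2g}&=\e^2F(v)-\e^3\cH\,\cI(v)+O(\e^3),\qquad \cI(v)\asymp\e^{-1}&&\text{on }\Gamma.\label{grahame}
\end{align}
\item[(III)] The vector $c$ is determined to all orders by $n$ scalar equations. For $\hat c\in\cK$ let
\[
\delta(\hat c)=\e^{m+1}+\max_i\Big|\hat c_i\int_\Omega e^{z_iw_m[\hat c]}\dd x-M_i\Big| .
\]
Then $\delta(c)\lesssim\e^{m+1}$. Conversely, if $\delta(\hat c)/\min_ic_i$ is sufficiently small, then
\[
\max_i\Big|\log\frac{\hat c_i}{c_i}\Big|+\max_{\overline\Omega}|v-w_m[\hat c]|\lesssim\frac{\delta(\hat c)}{\min_ic_i}.
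\]
Moreover $\min_ic_i\gtrsim\e^{2z_1/z_+}$, where $z_+$ is the smallest positive valence.
\end{itemize}
\end{theorem}

\subsection{Concentration, curvature and capacitance}
\textbf{(A). Concentration and selection by valence (Theorem~\ref{thm2}).}
The layer takes up cations in decreasing order of valence until it holds the charge $Z$. If the last species used, say the $k$th, is not exhausted, then $v=\frac2{z_k}\log\frac1\e+O(1)$ on $\Gamma$. If it is exactly exhausted, the rate is different. For example, with valences $(2,1,-1)$ we have on $\Gamma$
\[
v=O(1)+\begin{cases}\log\frac1\e,&M_2<M_3,\\[2pt]
\frac43\log\frac1\e-\frac13\log\log\frac1\e,&M_2=M_3,\\[2pt]
2\log\frac1\e,&M_2>M_3.\end{cases}
\]

\noindent\textbf{(B). Binary electrolytes (Theorem~\ref{thm3}).}
For all $p,q>0$, the bound \eqref{lee} is replaced by
\[
\max u_\e-\min u_\e=\frac2q\log\frac1\e+\frac1q\log\max_\Gamma\frac{q\sigma^2}{2Ag}+O(\e),
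\]
where $\sigma$ is defined in \eqref{sigma}. In the limit, $\sigma$ is proportional to $\sqrt g$ if $\eta_\e\ll\e^2$, and to $g$ if $\eta_\e\gg\e^2$. The mean curvature enters at order $\e$ where $d\asymp\e$, and at order $\e^2$ on the wall.

\medskip\noindent\textbf{(C). Capacitance (Corollary~\ref{cor}).}
The formula of \cite{L19} for a shell of thickness $\asymp\e^2$ extends to all smooth domains, with error $O(\e)$.

\subsection{Main difficulty and analysis techniques}
Barriers built in normal coordinates are classical; see \cite{F} and, for a non-local equation, \cite{LWY}. The planar profile and the relation $\sigma_\e^2\approx2g\e^2F(v)$ belong to the theory of Gouy, Chapman and Grahame \cite{G}. Curvature corrections are known for boundary blow-up solutions \cite{BM} and for bounded layers \cite{LL,LMY}. That a highly charged wall prefers counterions of high valence is familiar in physical chemistry.

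Three further difficulties arise here. First, the constant $\cB v$ is unknown. Lemma~\ref{lem-comp} therefore compares functions through their total flux. Second, the layer has the two scales $\e^2$ and $\e$. We solve the linearized problem on each normal in one weighted class that covers both, so no matching is needed. Third, some $c_i$ tend to zero at rates not known in advance. We make every estimate uniform on $\cK$, and determine $c$ only afterwards.

\section{Preliminary estimates and proof of Theorem~\ref{thm1}}\label{s3}
\subsection{Comparison at fixed total charge}
\begin{lemma}\label{lem-comp}
Let $f$ be strictly increasing, and let $v_1,v_2\in C^2(\overline\Omega)$ have $\cB v_1$ and $\cB v_2$ constant. If $\e^2Lv_1-f(v_1)\ge\e^2Lv_2-f(v_2)$ and $\cF(v_1)\le\cF(v_2)$, then $v_1\le v_2$.
\end{lemma}
\begin{proof}
Suppose that $\psi=v_1-v_2$ has a positive maximum. Since $L\psi>0$ where $\psi>0$, every maximum point $y_0$ lies on $\Gamma$, and $\partial_\nu\psi(y_0)>0$ by Hopf's lemma. If $\theta=0$, every point of $\Gamma$ is a maximum point. If $\theta>0$, then for all $y\in\Gamma$
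\[
\theta\e^2\big(\partial_\nu\psi(y)-\partial_\nu\psi(y_0)\big)=(1-\theta)\big(\psi(y_0)-\psi(y)\big)\ge0 .
\]
In both cases $\partial_\nu\psi>0$ on $\Gamma$, which contradicts $\cF(\psi)\le0$.
\end{proof}

Comparing $v$ with $0$ gives $v\ge0$. Hence $c_i|\Omega|\le M_i$ if $z_i>0$, and $c_i|\Omega|\ge M_i$ if $z_i<0$. Together with $\sum z_ic_i=0$, this shows that $c\in\cK$.

\begin{lemma}\label{lem-ell}
If $\psi\in C^\infty(\overline\Omega)$, $\cB\psi$ is constant and $\cF(\psi)=0$, then $\|\psi\|_{H^{j+2}}\lesssim\|L\psi\|_{H^j}+\|\psi\|_{L^2}$ for every integer $j\ge0$.
\end{lemma}
\begin{proof}
By the standard estimate for the Neumann problem, it suffices to prove $\|\partial_\nu\psi\|_{H^{j+1/2}(\Gamma)}\lesssim\|L\psi\|_{H^j}$. If $\theta=1$, then $\partial_\nu\psi=0$. Otherwise $\psi+\eta\partial_\nu\psi$ is constant on $\Gamma$ for some $\eta\ge0$.

Let $\mathcal D$ be the Dirichlet-to-Neumann map of $L$. It annihilates constants, is non-negative and self-adjoint in $L^2(\Gamma,g\dd S)$, and is an elliptic pseudodifferential operator of order one. Thus $\|(1+\mathcal D)^r\cdot\|_{L^2}$ is an equivalent norm on $H^r(\Gamma)$ (cf.\ \cite[Chapter 7]{T}). Solve $L\psi_1=L\psi$ with $\psi_1|_\Gamma=0$. Then $\partial_\nu\psi=\partial_\nu\psi_1+\mathcal D(\psi|_\Gamma)$, so $(1+\eta\mathcal D)\partial_\nu\psi=\partial_\nu\psi_1$. The operator $(1+\eta\mathcal D)^{-1}$ is a contraction in the above norms. The Dirichlet estimate for $\psi_1$ finishes the proof.
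\end{proof}

\begin{remark}\label{rk-ex}
Existence follows from the variational method of \cite{L14}. For $0<\theta<1$, minimize
\[
\frac{\e^2}2\int_\Omega g|\nabla u|^2+\sum_iM_i\log\int_\Omega e^{-z_iu}+\frac{1-\theta}{2\theta}\int_\Gamma gu^2
\]
over $H^1(\Omega)$. For $\theta=0$, drop the last term and use $H^1_0$. For $\theta=1$, replace it by $Z\int_\Gamma gu/\int_\Gamma g$ and work modulo constants. Jensen's inequality gives coercivity. Since $\log$ is concave, a minimizer also minimizes the strictly convex local functional in which each logarithm is replaced by its tangent line. The Euler--Lagrange problem of that functional has a monotone surjective nonlinearity, so it has a smooth solution by sub- and supersolutions. That solution is the minimizer.
\end{remark}

\subsection{Uniform estimates for the planar profile}
In this subsection and the next, $c\in\cK$ is arbitrary.

\begin{lemma}\label{lem-prof}
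\begin{itemize}
\item[(a)] On $\mathbb R$: $f'\gtrsim1$, $c_ie^{z_i\xi}\lesssim f'(\xi)$, and $|f^{(j)}|\lesssim f'$ for $j\ge0$.
\item[(b)] On $(0,1]$: $f'\asymp1$ and $f\asymp Q\asymp\xi$. On $[1,\infty)$: $f'\asymp f\asymp Q^2$, $Q'\asymp Q\asymp\cI\asymp1/T$, and $|Q^{(j)}|\lesssim Q$.
\item[(c)] There is $\gamma_0>0$ such that, for $t>0$ and $\bar t=\min\{t,1\}$,
\[
f'(V)\asymp\bar t^{-2},\qquad 2\gamma_0\le-P'/P\asymp\bar t^{-1},\qquad P\lesssim\bar t^{-1}e^{-2\gamma_0t},\qquad |P^{(j)}|\lesssim\bar t^{-j}P .
\]
\end{itemize}
\end{lemma}
\begin{proof}
On $\cK$ every $c_i$ is bounded above, and $\sum_{z_i>0}c_i$ and $\sum_{z_i<0}c_i$ are bounded below. As $f'=\sum z_i^2c_ie^{z_i\xi}$ and $f(0)=0$, this gives (a) and the claims on $(0,1]$. For $\xi\ge0$, all terms of
\[
f=\sum z_ic_i(e^{z_i\xi}-1),\qquad F=\sum c_i(e^{z_i\xi}-1-z_i\xi)
\]
are non-negative. Hence $F$, $f$ and $f'$ are all $\asymp\sum_{z_i>0}c_ie^{z_i\xi}$ for $\xi\ge1$. Then $Q'/Q=f/(2F)\asymp1$, and the rest of (b) follows by integration and differentiation.

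In particular $T(1)\asymp1$, and $P\asymp1/t$ for $t\le T(1)$. Since $-P'/P=f(V)/Q(V)$, the first three claims of (c) follow from (b). The last follows by induction from $P''=f'(V)P$, $V'=-P$ and (a).
\end{proof}

\begin{lemma}\label{lem-wall}
Problem \eqref{wall} has a unique solution. It satisfies $\e Q(\xi_0)\asymp1$, $t_0\asymp\e$ and $\max\xi_0-\min\xi_0\lesssim1$. Also $|\partial_y^\beta\xi_0|\lesssim1$ and $|\partial_y^\beta t_0|\lesssim\e$ for $|\beta|\ge1$.
\end{lemma}
\begin{proof}
For each value $K\ge0$ of the constant, the first equation has a unique root $\xi_0(y)\geq0$. It increases continuously from $0$ to $\infty$ with $K$, so the second equation fixes $K$. If $g(y)\le g(y')$, the first equation gives $\xi_0(y)\le\xi_0(y')$, and then
\[
Q(\xi_0(y'))/\sqrt{g(y')}\le Q(\xi_0(y))/\sqrt{g(y)} .
\]
So all values of $Q(\xi_0)$ are comparable, and the second equation gives $\e Q(\xi_0)\asymp1$. Lemma~\ref{lem-prof}(b) now bounds $t_0$ and the oscillation of $\xi_0$.

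The derivative of the first equation with respect to $\xi_0$ is $1-\theta+\theta\e Q'(\xi_0)/\sqrt g\asymp1$. Moreover $|\e Q^{(j)}(\xi_0)|\lesssim1$ and $|T^{(j)}(\xi_0)|\lesssim\e$. Implicit differentiation gives the remaining bounds.
\end{proof}

\subsection{Construction of the correctors}
Near $\Gamma$ we have $g|\nabla D|^2=1$ and $\nabla D\cdot\nabla y=0$. Therefore
\[
L=\partial_D^2-h\,\partial_D+\mathcal T,\qquad h=-LD,
\]
where $\mathcal T$ has smooth coefficients and contains only first and second derivatives in $y$. In Euclidean normal coordinates, the equation $g|\nabla D|^2=1$ gives $\partial_dD=g^{-1/2}$ and $\partial_d^2D=\frac12g^{-3/2}\partial_\nu g$ on $\Gamma$. Since $\Delta d=-(N-1)H$ there, we get $h|_\Gamma=\cH$. The vector field $\partial_D=g\nabla D$ has divergence $-h$, so
\begin{equation}\label{vol}
\mathrm dx=\e\sqrt{g(y)}\,\big(1-\e\cH s+O(\e^2s^2)\big)\dd s\dd S(y).
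\end{equation}
Extend $h$ and the coefficients of $\mathcal T$ from $D\le2D_0$ to smooth functions with compact support in $\Gamma\times[0,\infty)$. For functions of $(y,s)$ set
\[
\cN(w)=w_{ss}-\e hw_s+\e^2\mathcal Tw-f(w).
\]
This equals $\e^2Lw-f(w)$ where $D\le2D_0$. At $s=0$ we have $\e^2\partial_\nu=-\e g^{-1/2}\partial_s$.

Introduce the weights
\[
\lambda=\frac{s+\e}{1+s}\in[\e,1],\qquad \omega=\lambda e^{-\gamma_0s}.
\]
For a positive weight $\varphi$, write $\phi=\cO(\varphi)$ if $|\partial_y^\beta\partial_s^j\phi|\lesssim\lambda^{-j}\varphi$ on $\Gamma\times[0,\infty)$ for \emph{all} $\beta$ and $j$, in a fixed finite atlas of $\Gamma$. This notation respects products. Put $\tilde w_0=V(s+t_0)$ and $\cP=P(s+t_0)$. Since $\min\{s+t_0,1\}\asymp\lambda\ge\e$, Lemmas~\ref{lem-prof} and \ref{lem-wall} and the chain rule give
\begin{equation}\label{symb}
\begin{gathered}
\cP^{\pm1}=\cO(\cP^{\pm1}),\qquad \cP\lesssim\lambda^{-1}e^{-2\gamma_0s},\qquad \partial_y\tilde w_0=\cO(\e\cP),\\
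f^{(j)}(\tilde w_0+\psi)=\cO(\lambda^{-2})\quad\text{whenever }\psi=\cO(1).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-green}
There is a linear operator $\cG$ such that, if $r=\cO(\lambda^{-2}\omega)$, then $\phi=\cG r$ satisfies
\[
-\phi_{ss}+f'(\tilde w_0)\phi=r,\qquad \cB\phi\text{ is constant},\qquad\cF(\phi)=0,\qquad \phi=\cO(\omega).
\]
It is given by
\begin{equation}\label{green}
\phi=\cP\int_0^s\frac{J}{\cP^2}\dd s'+b(y)\frac{\cP}{\cP|_{s=0}},\qquad J=\int_s^\infty\cP r\dd s',
\end{equation}
where $b$ and all its derivatives are $O(\e)$.
\end{lemma}
\begin{proof}
Because $\cP_{ss}=f'(\tilde w_0)\cP$, formula \eqref{green} solves the differential equation for any $b$. Call its first term $\tilde\phi$. By Lemma~\ref{lem-prof}(c), $\cP/\lambda\lesssim-\cP_s$, and $\cP(s)\le e^{-2\gamma_0(s-s')}\cP(s')$ for $s'\le s$. With \eqref{symb} this gives
\[
|\partial_y^\beta J|\lesssim e^{-\gamma_0s}\int_s^\infty\frac{\cP}{\lambda}\dd s'\lesssim e^{-\gamma_0s}\cP,\qquad
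|\partial_y^\beta\tilde\phi|\lesssim\int_0^se^{-2\gamma_0(s-s')-\gamma_0s'}\dd s'\lesssim\omega .
\]
From $\tilde\phi_s=(\cP_s\tilde\phi+J)/\cP$ we get $|\partial_y^\beta\tilde\phi_s|\lesssim\omega/\lambda$. The differential equation bounds the higher $s$-derivatives. Thus $\tilde\phi=\cO(\omega)$.

On $\Gamma$ we have $\phi=b$ and $\e^2\partial_\nu\phi=\kappa_0+\kappa_1b$, where
\[
\kappa_0=-\frac{\e J}{\sqrt g\,\cP}\Big|_{s=0}=\cO(\e),\qquad \kappa_1=\frac{\e Q'(\xi_0)}{\sqrt g}=\cO(1),\qquad\kappa_1\asymp1 .
\]
The condition $\cB\phi=K$ means $b=(K-\theta\kappa_0)/(1-\theta+\theta\kappa_1)$. Then $\cF(\phi)=0$ reads
\[
\int_\Gamma g\,\frac{(1-\theta)\kappa_0+\kappa_1K}{1-\theta+\theta\kappa_1}\dd S=0 .
\]
This determines $K=O(\e)$, so $b=\cO(\e)$. The second term of \eqref{green} is $\cO(\e^2\cP)$, and hence $\cO(\omega)$ because $\e\le\lambda$.
\end{proof}

Let $w=\tilde w_0+\cO(\e)$, $r=\cO(\lambda^{-2}\omega)$ and $j\ge1$. Then
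\begin{equation}\label{step}
\cN(w+\e^j\cG r)=\cN(w)-\e^jr+\cO(\e^{j+1}\lambda^{-2}\omega).
\end{equation}
Indeed, with $\phi=\cG r$ the remainder equals
\[
-\e^{j+1}h\phi_s+\e^{j+2}\mathcal T\phi-\e^j\phi\int_0^1\big[f'(w+\tau\e^j\phi)-f'(\tilde w_0)\big]\dd\tau ,
\]
and the bracket is $\cO(\e\lambda^{-2})$ by \eqref{symb}. Also $h-\cH=\cO(\e(1+s))$, so
\[
\cN(\tilde w_0)=\e h\cP+\e^2\mathcal T\tilde w_0=\e\cH\cP+\cO(\e^2\lambda^{-2}\omega),\qquad \cH\cP=\cO(\lambda^{-2}\omega).
\]
We define
\begin{equation}\label{rec}
\phi_1=\cG(\cH\cP),\qquad \tilde w_j=\tilde w_{j-1}+\e^j\phi_j,\qquad \phi_{j+1}=\cG\big(\e^{-j-1}\cN(\tilde w_j)\big)\qquad(j\ge1).
\end{equation}
By \eqref{wall}, \eqref{step} and induction, $\phi_j=\cO(\omega)$ for all $j$, and for all $m\ge0$
\begin{equation}\label{res}
\cN(\tilde w_m)=\cO(\e^{m+1}\lambda^{-2}\omega),\qquad \cB\tilde w_m\text{ is constant},\qquad\cF(\tilde w_m)=Z .
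\end{equation}

\subsection{Proof of Theorem~\ref{thm1}}
\textbf{Step 1. Barriers.} Let $\Psi=\cG(\lambda^{-2}\omega)$. By \eqref{step} and \eqref{res}, there is a constant $C_1$ such that $\pm\cN(\tilde w_m\pm C_1\e^{m+1}\Psi)\le0$ for small $\e$. Set
\[
w^\pm[c]=\chi(D)\big(\tilde w_m\pm C_1\e^{m+1}\Psi\big)\pm C_2e^{-\gamma_0D_0/\e}.
\]
Where $D\ge D_0$, the first term and its image under $\e^2L$ are $O(e^{-\gamma_0D_0/\e})$. Since $f'\gtrsim1$, a large $C_2$ gives $\pm(\e^2Lw^\pm-f(w^\pm))\le0$ in all of $\Omega$. Moreover $\cB w^\pm$ is constant and $\cF(w^\pm)=Z$. This construction works for every element of $\cK$.

For the actual bulk concentrations, Lemma~\ref{lem-comp} gives $w^-\le v\le w^+$. Hence
\[
|v-w_m|\lesssim\e^{m+1}\omega+e^{-\gamma_0D_0/\e}.
\]
As $\e\lambda\le D+\e^2$, the first estimate in \eqref{main} follows with $\gamma=\gamma_0D_0/(2\max D)$.

\smallskip\noindent\textbf{Step 2. The gradient.} The difference $\psi=v-w_m$ satisfies $|\psi|\le1$ and
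\[
\e^2L\psi=\sum_iz_ic_ie^{z_iw_m}(e^{z_i\psi}-1)-r_m,\qquad r_m=\e^2Lw_m-f(w_m).
\]
Each $x$-derivative costs at most a factor $(\e\lambda)^{-1}\le\e^{-2}$. So $\|c_ie^{z_iw_m}\|_{C^j}\lesssim\e^{-2-2j}$ and $\|r_m\|_{C^j}\lesssim\e^{m-2j}$. Moser's inequality gives $\|e^{z_i\psi}-1\|_{H^j}\lesssim\|\psi\|_{H^j}$ when $|\psi|\le1$ \cite[Chapter 13]{T}. Lemma~\ref{lem-ell} then yields
\[
\|\psi\|_{H^{j+2}}\lesssim\e^{-2j-4}\big(\|\psi\|_{H^j}+\e^m\big).
\]
Start from $\|\psi\|_{L^2}\lesssim\e^m$ and iterate until $H^j$ embeds in $C^1$. We obtain $\|v-w_m\|_{C^1}\lesssim\e^{m-m_0}$, where $m_0$ depends only on $N$. Apply this with $m+m_0$ in place of $m$. Since $\phi_j=\cO(\omega)$, we have $|\nabla(w_{m+m_0}-w_m)|\lesssim\e^m$. This proves (I).

\smallskip\noindent\textbf{Step 3. Proof of (II).} For $r=\cH\cP$ we have $J=\cH\,\cI(V(t))$ in \eqref{green}. Since $\cI(V)/P^2\lesssim\min\{t,1\}$, it follows that $\phi_1=\cH W(t)+O(\e^2\cP)$. Now \eqref{main} with $m=1$ gives \eqref{two}.

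On $\Gamma$ we have $\phi_1=O(\e)$ and $\partial_s\phi_1=O(1)$, and \eqref{main} gives
\[
v=\xi_0+\e\phi_1+O(\e^3),\qquad \sigma_\e/\sqrt g=\e\cP-\e^2\partial_s\phi_1+O(\e^3).
\]
By \eqref{green}, $\cP\,\partial_s\phi_1=-f(\xi_0)\phi_1+\cH\,\cI(\xi_0)$ on $\Gamma$. Squaring the formula for $\sigma_\e$, we find
\[
\frac{\sigma_\e^2}{2g}=\e^2\big(F(\xi_0)+\e f(\xi_0)\phi_1\big)-\e^3\cH\,\cI(\xi_0)+O(\e^3).
\]
Near $\xi_0$ we have $f,f'\lesssim\e^{-2}$ and $\cI\asymp Q\asymp\e^{-1}$. Taylor's formula gives \eqref{grahame}.

\smallskip\noindent\textbf{Step 4. Proof of (III).} By (I), $|v-w_m[c]|\lesssim\e^{m+1}$, so $\delta(c)\lesssim\e^{m+1}$. Also $v\le\max\xi_0+1$ and $e^{z_+\xi_0}\lesssim f'(\xi_0)\lesssim\e^{-2}$. Hence $c_i\gtrsim e^{-z_1\max v}\gtrsim\e^{2z_1/z_+}$.

Given $\hat c$, let $\hat f$ be its nonlinearity, let $b_i=z_i^{-1}\log(\hat c_i/c_i)$, and let $b_j=\max_ib_i$. Each function $b\mapsto z_ie^{z_ib}$ is increasing, so $f(\xi+b_j)\ge\hat f(\xi)$ for all $\xi$. Thus $w^+[\hat c]+b_j$ is a supersolution of \eqref{local}, and Lemma~\ref{lem-comp} gives $\psi:=w^+[\hat c]+b_j-v\ge0$. In particular $e^{z_j\psi}-1$ has one sign, and
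\[
c_j\int_\Omega e^{z_jv}\,|e^{z_j\psi}-1|\dd x=\Big|\hat c_j\int_\Omega e^{z_jw^+[\hat c]}\dd x-M_j\Big|\lesssim\delta(\hat c).
\]
On the fixed set $\{D\ge D_0\}$, both $v$ and $\psi-b_j$ are $O(\e^{m+1})$. Therefore $|b_j|\lesssim\delta(\hat c)/c_j$ when this ratio is small. The same argument with $w^-[\hat c]$ bounds $\min_ib_i$ and gives $v\ge w^-[\hat c]+\min_ib_i$. This proves (III). \qed

\section{Concentration phenomena and selection by valence}\label{s4}
Let $Z_j=\sum_{i\le j}z_iM_i$, with $Z_0=0$, and let $k$ be the least index with $Z_k\ge Z$. The total charge of the cations exceeds $Z$. So $z_k>0$, and if $Z_k=Z$ then also $z_{k+1}>0$. Put
\[
M_i^\Gamma=M_i\ \ (i<k),\qquad M_k^\Gamma=(Z-Z_{k-1})/z_k,\qquad M_i^\Gamma=0\ \ (i>k).
\]
In this section $\theta\to\theta_0$ as $\e\downarrow0$. The limit problem is to find $a_1,\dots,a_k>0$ with $a_k=1$, and $\zeta_0\in C(\Gamma)$, such that
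\begin{equation}\label{limit}
(1-\theta_0)\zeta_0+\theta_0\frac{R(\zeta_0)}{\sqrt g}\ \text{ is constant},\qquad \int_\Gamma\pi_i\dd S=M_i^\Gamma\quad(i\le k),
\end{equation}
where
\[
R(\zeta)=\Big(2\sum_{i\le k}a_ie^{z_i\zeta}\Big)^{1/2},\qquad \pi_i=\sqrt g\int_{-\infty}^{\zeta_0}\frac{a_ie^{z_i\zeta}}{R(\zeta)}\dd\zeta .
\]
Set $\pi_i=0$ for $i>k$. For $\tau\ge0$, define $U(y,\tau)$ by $\int_U^{\zeta_0(y)}R^{-1}\dd\zeta=\tau$.

\begin{theorem}\label{thm2}
Problem \eqref{limit} has a unique solution, and the following hold as $\e\downarrow0$.
\begin{itemize}
\item[(I)] Weakly as measures on $\overline\Omega$,
\[
\varrho_i\dd x\rightharpoonup\frac{M_i-M_i^\Gamma}{|\Omega|}\dd x+\pi_i\dd S,\qquad \rho_\e\dd x\rightharpoonup\sqrt g\,R(\zeta_0)\dd S,
\]
\[
\e^2g|\nabla u_\e|^2\dd x\rightharpoonup\sqrt g\Big(\int_{-\infty}^{\zeta_0}R\dd\zeta\Big)\dd S .
\]
\item[(II)] Uniformly where $D/\e^2$ is bounded,
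\[
v=\Lambda+U(y,D/\e^2)+o(1),\qquad \Lambda:=\frac1{z_k}\log\frac1{\e^2c_k}.
\]
Moreover $c_i\sim a_i\e^{-2}e^{-z_i\Lambda}$ for $i<k$, and $c_i\to M_i/|\Omega|$ for $i>k$.
\item[(III)] If $Z<Z_k$, then $c_k\to(Z_k-Z)/(z_k|\Omega|)>0$. If $Z=Z_k$, write $z=z_k$, $z'=z_{k+1}$ and $b=M_{k+1}/|\Omega|$. Then
\begin{align*}
c_k^{1+\alpha}&\sim\e\,\frac{z'Gb^{\alpha+1/2}}{\sqrt2\,z(z-z')|\Omega|}\int_0^\infty\frac{x^{\alpha-1}}{\sqrt{1+x}}\dd x,\quad \alpha=\frac{z'}{2(z-z')},&&\text{if }z>2z',\\
c_k^{3/2}&\sim\frac{\sqrt2\,Gb}{3z|\Omega|}\,\e\log\frac1\e,&&\text{if }z=2z',\\
c_k^{1+z'/z}&\sim\e^{2-2z'/z}\,\frac{z'b}{z|\Omega|}\int_\Gamma\sqrt g\int_{-\infty}^{\zeta_0}\frac{e^{z'\zeta}}{R(\zeta)}\dd\zeta\dd S,&&\text{if }z<2z'.
\end{align*}
\end{itemize}
\end{theorem}

In every case, (II) and (III) determine $v$ on $\Gamma$ up to $o(1)$.

\begin{proof}
\textbf{Step 1. Mass balance.} In $\{D\le D_0\}$, Lemma~\ref{lem-prof} and \eqref{main} with $m=0$ give
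\[
c_i|e^{z_iv}-e^{z_iV(t)}|\lesssim\e(s+\e)\lambda^{-2}e^{-\gamma s},\qquad c_i|e^{z_iV(t)}-1|\lesssim\lambda^{-2}e^{-\gamma s}.
\]
Elsewhere $v$ is exponentially small. Integrate using \eqref{vol}, and substitute $\xi=V(t)$:
\[
M_i-c_i|\Omega|=\e\int_\Gamma\sqrt g\int_0^{\xi_0}\frac{c_i(e^{z_i\xi}-1)}{Q(\xi)}\dd\xi\dd S+O\Big(\e^2\log\frac1\e\Big).
\]
The inner integrand is bounded on $(0,1]$, and $T(1)\lesssim1$. Hence
\begin{equation}\label{mass}
M_i=c_i|\Omega|+Y_i+O(\e),\qquad Y_i=\int_\Gamma\pi_i^\e\dd S,\qquad \pi_i^\e=\e\sqrt g\int_1^{\xi_0}\frac{c_ie^{z_i\xi}}{Q(\xi)}\dd\xi .
\end{equation}
The mass of $|\varrho_i-c_i|$ outside $\{D\le\sqrt\e\}$ tends to zero. So the same computation with a continuous test function gives
\begin{equation}\label{weak}
(\varrho_i-c_i)\dd x-\pi_i^\e\dd S\rightharpoonup0 .
\end{equation}
If $z_i<0$, then $Y_i=O(\e)$. Since $\sum z_ic_i=0$, we obtain
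\begin{equation}\label{sum}
\sum_{z_i>0}z_iY_i=Z+O(\e).
\end{equation}

\noindent\textbf{Step 2. Selection.} Let $\Lambda_0=\min\xi_0$, which tends to infinity, and let $\tilde a_i=\e^2c_ie^{z_i\Lambda_0}\lesssim1$. For $z_i>0$,
\begin{equation}\label{aY}
\tilde a_i\lesssim Y_i\lesssim\tilde a_i^{1/2}.
\end{equation}
The lower bound comes from the interval $[\Lambda_0-1,\Lambda_0]$, where $Q\lesssim1/\e$. The upper bound comes from $Q^2\gtrsim c_ie^{z_i\xi}$ and $\xi_0\le\Lambda_0+C$.

Take any sequence $\e\downarrow0$ along which all $Y_i$ converge. By \eqref{sum}, there is a largest index $l$ with $\lim Y_l>0$, and $z_l>0$. For $i<l$, \eqref{aY} gives
\begin{equation}\label{ratio}
c_i/c_l=(\tilde a_i/\tilde a_l)\,e^{-(z_i-z_l)\Lambda_0}\to0 .
\end{equation}
By \eqref{mass}, $Y_i\to M_i$ for $i<l$, and $\lim Y_l\le M_l$. Then \eqref{sum} gives $Z_{l-1}<Z\le Z_l$, that is, $l=k$. Consequently, without passing to a subsequence,
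\[
Y_i\to M_i^\Gamma,\qquad c_i\to(M_i-M_i^\Gamma)/|\Omega|\qquad\text{for all }i .
\]
By \eqref{aY}, $\Lambda=\Lambda_0+O(1)$. The numbers $a_i^\e=\e^2c_ie^{z_i\Lambda}$ thus satisfy $a_k^\e=1$, $a_i^\e\asymp1$ for $i<k$, and $a_i^\e\to0$ for $i>k$.

\smallskip\noindent\textbf{Step 3. The limit problem.} By Lemma~\ref{lem-wall}, along a subsequence $\xi_0-\Lambda\to\zeta_0$ uniformly, and $a_i^\e\to a_i>0$ for $i\le k$. Then $\e Q(\Lambda+\zeta)\to R(\zeta)$ locally uniformly. For $i\le k$,
\[
\pi_i^\e=\sqrt g\int_{1-\Lambda}^{\xi_0-\Lambda}\frac{a_i^\e e^{z_i\zeta}}{\e Q(\Lambda+\zeta)}\dd\zeta ,
\]
and the integrand is $O(e^{z_i\zeta/2})$. Hence $\pi_i^\e\to\pi_i$ uniformly. Passing to the limit in \eqref{wall} shows that $(a,\zeta_0)$ solves \eqref{limit}.

For uniqueness, note that $\sum z_i\pi_i=\sqrt g\,R(\zeta_0)$. So every solution has $\int_\Gamma\sqrt g\,R(\zeta_0)\dd S=Z$. Let $(\hat a,\hat\zeta_0)$ be another solution. Replacing it by $(\hat a_ie^{-z_i\tau},\hat\zeta_0+\tau)$ preserves \eqref{limit}, apart from the normalization of $\hat a_k$. Choose $\tau$ so that after this shift $\hat a_i\le a_i$ for all $i$, with equality for some $j$. Then $\hat R\le R$.

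Suppose that $\hat\zeta_0<\zeta_0$ at some point. Then the constant in \eqref{limit} is strictly smaller for the second solution. So at every point either $\hat\zeta_0<\zeta_0$ or $\hat R(\hat\zeta_0)<R(\zeta_0)$, and the first alternative implies the second. This is impossible, because both integrals equal $Z$. Hence $\hat\zeta_0\ge\zeta_0$, and therefore $\hat\pi_j\ge\pi_j$. These two functions have the same integral, which forces $\hat\zeta_0=\zeta_0$ and $\hat R=R$. The normalization then gives $\tau=0$. So the solution is unique, and the whole family converges.

The first two limits in (I) now follow from \eqref{weak}. By \eqref{main}, $\e^2g|\nabla v|^2=\cP^2+O(\e\cP+\e^2)$ in $\{D\le D_0\}$, and it is $O(\e^2)$ elsewhere. By Lemma~\ref{lem-prof}(b) and dominated convergence, $\e\int_0^\infty\cP^2\dd s=\e\cI(\xi_0)\to\int_{-\infty}^{\zeta_0}R$. With \eqref{vol} this gives the third limit. Part (II) follows from $v=\tilde w_0+O(\e)$ and the identity
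\[
\int_{\tilde w_0-\Lambda}^{\xi_0-\Lambda}\frac{\mathrm d\zeta}{\e Q(\Lambda+\zeta)}=\frac D{\e^2}.
\]

\noindent\textbf{Step 4. The case $Z=Z_k$.} Step 2 already gives (III) for $Z<Z_k$. If $Z=Z_k$, then $c_k\to0$ and $c_{k+1}\to b$. By \eqref{mass} and \eqref{sum},
\begin{equation}\label{crit0}
|\Omega|\sum_{i\le k}z_ic_i=\sum_{i>k,\ z_i>0}z_iY_i+O(\e).
\end{equation}
Define $\xi_*$ by $c_ke^{z\xi_*}=c_{k+1}e^{z'\xi_*}$. Then $\xi_*\to\infty$. Also $\Lambda-\xi_*\to\infty$, since $e^{-(z-z')(\Lambda-\xi_*)}=a^\e_{k+1}\to0$. Put $\tilde Q^2=2(c_ke^{z\xi}+c_{k+1}e^{z'\xi})$. For $i<k$ we have $c_ie^{z_i\xi}\lesssim c_ke^{z\xi}e^{-(z_i-z)(\Lambda-\xi)}$. Thus $Q\asymp\tilde Q$ on $[1,\max\xi_0]$, and $Q/\tilde Q\to1$ as $\min\{\xi,\Lambda-\xi\}\to\infty$.

In particular $Y_{k+1}\gtrsim\e e^{z'\xi_*/2}\gg\e$. For $i>k+1$ and any fixed $X>1$, splitting the integral at $\xi=X$ gives $Y_i\le C_X\e+Ce^{-(z'-z_i)X}Y_{k+1}$. So $Y_i=o(Y_{k+1})$. With \eqref{ratio}, equation \eqref{crit0} becomes
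\begin{equation}\label{crit}
z|\Omega|c_k\sim z'Y_{k+1}.
\end{equation}

If $z>2z'$, substitute $\xi=\xi_*+\tau$ in \eqref{mass}. Since $e^{z'\xi_*/2}=(c_{k+1}/c_k)^\alpha$, dominated convergence gives
\[
Y_{k+1}\sim\e G\sqrt{\frac b2}\Big(\frac b{c_k}\Big)^\alpha\int_{\mathbb R}\frac{e^{z'\tau/2}}{\sqrt{1+e^{(z-z')\tau}}}\dd\tau .
\]
Setting $x=e^{(z-z')\tau}$ and using \eqref{crit} gives the first formula.

If $z<2z'$, substitute $\xi=\Lambda+\zeta$. With the majorant $Ce^{(z'-z/2)\zeta}$ we get
\[
Y_{k+1}\sim a_{k+1}^\e\int_\Gamma\sqrt g\int_{-\infty}^{\zeta_0}\frac{e^{z'\zeta}}{R}\dd\zeta\dd S,\qquad a^\e_{k+1}\sim b\,\e^{2-2z'/z}c_k^{-z'/z}.
\]
This gives the third formula.

If $z=2z'$, the integrand of $\pi^\e_{k+1}$ is $c_{k+1}(2c_k)^{-1/2}(1+e^{-z'(\xi-\xi_*)})^{-1/2}\tilde Q/Q$. Hence
\[
Y_{k+1}\sim\frac{\e Gb}{\sqrt{2c_k}}\,(\Lambda-\xi_*),\qquad \Lambda-\xi_*=\frac1z\log\frac{c_k}{\e^2}+O(1).
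\]
Since $1\le\Lambda-\xi_*\lesssim\log\frac1\e$, \eqref{crit} first gives $\log c_k\sim\frac23\log\e$. Then $\Lambda-\xi_*\sim\frac4{3z}\log\frac1\e$, and \eqref{crit} gives the second formula.
\end{proof}

\section{Binary boundary layers with curvature effects}\label{s5}
Assume \eqref{binary}. Then $Z=|\Omega|(B-A)$ and $f(\xi)=\mu(e^{q\xi}-e^{-p\xi})$, where $\mu=qc_1=pc_2$. Let $\sV$ and $\sW$ be the profiles $V$ and $W$ for $\mu=1$. They depend only on $p$ and $q$. Let $\sigma>0$ be the function on $\Gamma$ determined by
\begin{equation}\label{sigma}
\frac{1-\theta}q\log\frac{\sigma^2}g+\theta\,\frac\sigma g\ \text{ is constant},\qquad\int_\Gamma\sigma\dd S=Z .
\end{equation}
The proof of Lemma~\ref{lem-wall}, with $\xi\in\mathbb R$ and $e^{q\xi/2}$ in place of $\e Q(\xi)$, shows that $\sigma$ exists, is unique and satisfies $\sigma\asymp1$. It equals $Z\sqrt g/G$ for $\theta=0$, and $Zg/\int_\Gamma g$ for $\theta=1$. On $\Gamma$ define
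\begin{gather*}
\ell=\frac{2g}{q\sigma},\qquad \Phi=\frac{4\sqrt g\,\cH}{q^2\sigma}+\frac{2A(p+q)g}{pq^2\sigma^2},\qquad \kappa=\Big(\frac{2(1-\theta)}{q\sigma}+\frac\theta g\Big)^{-1},\\
\sigma_2=(1-\theta)\,\kappa\,\Big(\frac{\int_\Gamma\kappa\Phi\dd S}{\int_\Gamma\kappa\dd S}-\Phi\Big).
\end{gather*}
The non-local terms contribute through the constants
\begin{gather*}
I_0=\int_0^\infty(1-e^{-p\sV})\dd t,\qquad I_1=\int_0^\infty\big(pe^{-p\sV}\sW-t(1-e^{-p\sV})\big)\dd t,\\
\mu_1=\frac{I_0G}{\sqrt A\,|\Omega|},\qquad \mu_2=\frac1{|\Omega|}\int_\Gamma\Big(\frac{I_1}A\sqrt g\,\cH-\ell\Big)\dd S .
\end{gather*}
In the formulas below, $g$, $\ell$ and $\cH$ are evaluated at $y\in\Gamma$.

\begin{theorem}\label{thm3}
Let $p,q>0$ be arbitrary, and put $r_*=\min\{3,2+2p/q\}$. Uniformly in $\theta\in[0,1]$, the following hold.
\begin{itemize}
\item[(I)] $\log(\mu/A)=\e\mu_1+\e^2\mu_2+O(\e^{r_*})$. Under the normalization $\int_\Omega u_\e=0$,
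\[
u_*=\frac{\e G}{\sqrt A\,|\Omega|}\int_0^\infty\sV\dd t+O\Big(\e^2\log\frac1\e\Big).
\]
\item[(II)] In $\{D\le D_0\}$, with $\hat t=\sqrt A\,(D/\e+\e\ell/\sqrt g)$,
\begin{equation}\label{unif}
u_*-u_\e=\sV(\hat t)+\e\Big(\frac{\cH}{\sqrt A}\,\sW(\hat t)+\frac{\mu_1}2\,\hat t\,\sV'(\hat t)\Big)+O(\e^2).
\end{equation}
In particular, where $d\le\e$,
\begin{equation}\label{inner}
u_*-u_\e=\frac1q\log\frac{2g\e^2}{qA(d+\e^2\ell)^2}+O\Big(\e+\frac{d^2}{\e^2}\Big).
\end{equation}
\item[(III)] On $\Gamma$, $\sigma_\e=\sigma+\e^2\sigma_2+O(\e^{r_*})$ and
\begin{equation}\label{four}
u_*-u_\e=\frac2q\log\frac1\e+\frac1q\log\frac{q\sigma^2}{2Ag}-\frac{\mu_1}q\,\e+\Big(\Phi+\frac{2\sigma_2}{q\sigma}-\frac{\mu_2}q\Big)\e^2+O(\e^{r_*}).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For radial data in a ball of radius $R_0$ we have $\sigma=R_0(B-A)/N$, and \eqref{inner} gives the expansions of the potential near the wall in \cite[Theorems 5.1, 5.2]{L19}. There the factor $1/R_0$ in the term of order one is interpreted as curvature. In a general domain with constant $g$ we have $\sigma=(B-A)|\Omega|/|\Gamma|$, so this factor is in fact the global ratio $|\Gamma|/(N|\Omega|)$. For $g\equiv1$, the local effect of curvature on the wall is as follows. In problem (N), $u_\e$ equals a constant minus $4(N-1)H\e^2/(q^2\sigma)$, up to $O(\e^{r_*})$. In the Dirichlet problem, $\sigma_\e=\sigma-\frac2q(N-1)(H-\overline H)\e^2+O(\e^{r_*})$, where $\overline H$ is the average of $H$.
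\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Since $c\in\cK$, we have $\mu\asymp1$. By scaling, $V(t)=\sV(\sqrt\mu\,t)$ and $W(t)=\mu^{-1/2}\sW(\sqrt\mu\,t)$. For $\xi\ge1$ we have $Q=\sqrt{2\mu/q}\,e^{q\xi/2}(1+O(e^{-q\xi}))$. Therefore, for $\xi\ge1$ and for bounded $t$,
\begin{equation}\label{large}
\cI=\frac2qQ+O(1),\qquad T=\frac2{qQ}\big(1+O(Q^{-2})\big),\qquad \sV(t)=\frac1q\log\frac2{qt^2}+O(t^2).
\end{equation}
The constraint on the amount of anions reads
\begin{equation}\label{anion}
|\Omega|\Big(1-\frac A\mu\Big)=\int_\Omega(1-e^{-pv})\dd x .
\end{equation}
The right side is $O(\e)$ by \eqref{main}, so $\mu=A+O(\e)$.

\smallskip\noindent\textbf{Step 1. The wall.} By \eqref{main} with $m=0$, we have $v=\xi_0+O(\e^2)$ and $\sigma_\e=\e\sqrt g\,Q(\xi_0)+O(\e^2)\asymp1$ on $\Gamma$. Hence $e^{-pv}=O(\e^{2p/q})$ and $\e\cI(v)=2\sigma_\e/(q\sqrt g)+O(\e)$ there. So \eqref{grahame} becomes
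\begin{equation}\label{g2}
\frac{\mu\e^2}qe^{qv}=\frac{\sigma_\e^2}{2g}+\e^2\Big(\frac{2\cH\sigma_\e}{q\sqrt g}+\frac{A(p+q)}{pq}\Big)+O(\e^{r_*}).
\end{equation}
Since $(1-\theta)v+\theta\sigma_\e/g$ is constant, $\sigma_\e$ satisfies the first condition in \eqref{sigma} up to $O(\e^2)$. By the mean value theorem, $\sigma_\e-\sigma=\tilde\kappa\,(K+O(\e^2))$ for a constant $K$ and a positive function $\tilde\kappa\asymp1$. The left side has integral zero, so $K=O(\e^2)$ and $\sigma_\e=\sigma+O(\e^2)$. Taking logarithms in \eqref{g2} now gives
\begin{equation}\label{g3}
v=\frac1q\log\frac{q\sigma^2}{2\mu g\e^2}+\frac{2(\sigma_\e-\sigma)}{q\sigma}+\e^2\Phi+O(\e^{r_*})\quad\text{on }\Gamma .
\end{equation}
By the boundary condition, $(\sigma_\e-\sigma)/\kappa+(1-\theta)\e^2\Phi$ is then constant up to $O(\e^{r_*})$. Using $\int_\Gamma(\sigma_\e-\sigma)=0$ again, we get $\sigma_\e=\sigma+\e^2\sigma_2+O(\e^{r_*})$. From \eqref{large} we also obtain
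\begin{equation}\label{t0}
t_0=\frac{\e\ell}{\sqrt g}\big(1+O(\e^2)\big).
\end{equation}

\noindent\textbf{Step 2. The non-local coefficient.} By \eqref{two},
\[
1-e^{-pv}=1-e^{-pV(t)}+\e p\,\cH e^{-pV(t)}W(t)+O(\e^2e^{-\gamma s/2}).
\]
By \eqref{large}, $\int_{t_0}^\infty(1-e^{-pV})\dd t=I_0/\sqrt\mu-t_0+O(\e^{1+2p/q})$. Insert these into \eqref{anion}, and use \eqref{vol} with $s=t-t_0$:
\[
|\Omega|\Big(1-\frac A\mu\Big)=\e\int_\Gamma\sqrt g\,\Big(\frac{I_0}{\sqrt\mu}-t_0+\frac{\e\cH I_1}\mu\Big)\dd S+O(\e^{r_*}).
\]
Put $X=\log(\mu/A)=O(\e)$, and multiply by $e^{X/2}/|\Omega|$. With \eqref{t0} this gives
\[
2\sinh(X/2)=\e\mu_1+\e^2\mu_2+O(\e^{r_*}).
\]
Since $2\sinh(X/2)=X+O(\e^3)$, the expansion of $\mu$ follows. Then \eqref{g3} gives \eqref{four}. If $\int_\Omega u_\e=0$, then
\[
|\Omega|u_*=\int_\Omega v\dd x=\e\int_\Gamma\sqrt g\int_{t_0}^\infty V\dd t\dd S+O(\e^2).
\]
As $\int_0^{t_0}V=O(\e\log\frac1\e)$, this completes (I) and (III).

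\smallskip\noindent\textbf{Step 3. The layer.} By (I) and \eqref{t0}, $\sqrt\mu\,t=\hat t\,(1+\e\mu_1/2+O(\e^2))$. By Lemma~\ref{lem-prof}, the functions $t\sV'$, $t^2\sV''$, $\sW$ and $t\sW'$ are bounded on $(0,\infty)$. Taylor's formula in \eqref{two} gives \eqref{unif}. Finally $D=(1+O(d))\,d/\sqrt{g(y)}$, so \eqref{large} gives \eqref{inner}.
\end{proof}

The maximum of $v$ is attained on $\Gamma$, and its minimum is exponentially small. So \eqref{four} gives the formula for the oscillation stated in (B).

\section{An application to the EDL capacitance}\label{s6}
\begin{corollary}\label{cor}
Assume \eqref{binary}, fix $\tau>0$, and let $E_\e=\{x\in\overline\Omega:d(x)\le\tau\e^2\}$. Uniformly in $\theta\in[0,1]$,
\[
\mathscr C^+(u_\e;E_\e)=\frac{\displaystyle q\int_\Gamma\frac{\sigma\tau}{\ell+\tau}\dd S}{\displaystyle\log\Big(\max_\Gamma\frac g{\ell^2}\cdot\max_\Gamma\frac{(\ell+\tau)^2}g\Big)}+O(\e).
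\]
\end{corollary}
\begin{proof}
On $E_\e$ the error in \eqref{inner} is $O(\e)$. Hence $q$ times the oscillation of $u_\e$ on $E_\e$ equals the denominator above up to $O(\e)$, and this denominator is bounded below. Moreover
\[
\rho_\e=\frac{2g\e^2}{q(d+\e^2\ell)^2}\,(1+O(\e))\quad\text{on }E_\e .
\]
The integral of the leading term over $0\le d\le\tau\e^2$ is $\sigma\tau/(\ell+\tau)$. Integration over $\Gamma$ gives the numerator.
\end{proof}

If $g$ is constant on $\Gamma$, the leading term is $qZ/[2(1+\ell/\tau)\log(1+\tau/\ell)]$ with $\ell=2g|\Gamma|/(qZ)$. For a ball this is the formula of \cite[Theorem 6.1(II)]{L19}, where the area of the unit sphere is normalized to one. In this case the capacitance depends on the vessel, to leading order, only through its volume and surface area.

\end{document}
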